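\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recovering a thin film of multilevel atoms with permanent dipoles from its reflectance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a thin film of $N$-level atoms with permanent dipoles, biased by a constant field and probed by a weak wave. The real symmetric Hamiltonian and dipole matrix, the coupling constant and the dephasing rates are all unknown, and only the reflected intensity is measured. For $N\ge3$ we prove that $m$ bias values determine a generic film up to finitely many possibilities if and only if
$m\ge\frac12(4N+1-\sqrt{12N^2-4N-15})\sim(2-\sqrt3)N$.
One further bias value determines the film uniquely. For two-level atoms three values are needed and the inversion is explicit.
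\end{abstract}

\section{Introduction}

The Maxwell-Bloch equations are the standard description of light coupled to resonant atoms \cite{AE}. For polar molecules and asymmetric quantum dots the diagonal elements of the dipole operator must be kept \cite{Cas}. When the atoms form a layer much thinner than the wave length, the field can be eliminated and ordinary differential equations remain \cite{RY}. Local field effects in such layers were studied in \cite{BMTZ}, and with permanent dipoles in \cite{EM}.

Caputo, Kazantseva and Maimistov \cite{CKM} proposed to use this geometry for measuring atomic parameters. They found the equilibria of a two-level film in a constant field, their linear stability and the reflection coefficient of a weak probe. From it they obtained the coupling constant and, up to a twofold ambiguity, the permanent dipole. The transition frequency and transition dipole enter their units and so must be known, and relaxation is neglected. The later work \cite{Brio} treats the direct problem for a film with one Lorentz-Duffing resonance.

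Several other methods address similar questions. Stark spectroscopy gives the changes of dipole moment and polarizability in a transition \cite{BB}. For $N$ levels, the identification results of \cite{LMRT,Leg} use time dependent control fields and measurements of populations. Recently Paul, Schuster and Alicea \cite{PSA} recovered spin Hamiltonians from the dynamical structure factor, in one protocol with the help of a static field. There the operators coupled to the probe and to the field are known. In a film there is only one such operator, and it is unknown.

Resonance positions alone cannot solve the multilevel problem. They give the characteristic polynomial of the biased Hamiltonian, and generically $2^{(N-1)(N-2)/2}$ inequivalent real symmetric pairs share this polynomial \cite[Theorem 2.1]{PSV}. General theorems on finitely many measurements \cite{Son,GGU,APSS} reduce the question to identifiability from complete data. They then ask for as many generic experiments as there are parameters, or more, here of order $N^2$.

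Here we show that the experiment of \cite{CKM} determines a generic $N$-level atom completely, including the dipoles between excited levels which the probe does not populate. The number of bias values is linear in $N$. We find it exactly for recovery up to a finite ambiguity, and to within one for unique recovery. Section 2 gives the model and section 3 its equilibria. Section 4 derives the reflectance and states the result, which is proved in section 5. We conclude in section 6.

\section{The model}

\subsection{The field in the film}

We take $\hbar=c=1$ and place the film at $x=0$. As in \cite{CKM}, the atoms are identical, equally oriented and dilute, so that the local field is neglected. If $P(t)$ is the dipole of one atom, the field obeys
$E_{tt}-E_{xx}=-\gamma P_{tt}\,\delta(x)$, where $\gamma>0$ is proportional to the surface density. The scattering solution is
\begin{equation}\label{field}
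E(x,t)=E_{\rm in}(t-x)-\frac\gamma2P_t(t-|x|).
\end{equation}

\subsection{The case of $N$-level atoms}

The density matrix satisfies
\begin{equation}\label{bloch}
i\rho_t=[H-E(0,t)D,\rho],\qquad P=\tr\rho D,\qquad P_t=i\tr\rho[H,D].
\end{equation}
The Hamiltonian $H$ and the dipole operator $D$ are real symmetric $N\times N$ matrices, as is the case without magnetic field and spin-orbit coupling. Multiples of the identity have no effect on the field, so we take both traceless. A \emph{film} is a triple $\theta=(H,D,\gamma)$. Two films are \emph{equivalent} if they differ by an orthogonal change of basis. With $n=N-1$, the number of parameters is
\[
M=\tfrac12n(n+5)+1 .
\]
We call a property \emph{generic} if it holds outside a semialgebraic set of lower dimension. It then holds on an open dense set of full measure.

\section{Equilibrium states}

Let $E_{\rm in}=e$ be a constant bias. Denote by $\lambda_0\le\dots\le\lambda_n$ the eigenvalues of
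\[
L(e)=H-eD,
\]
by $\psi_p$ real orthonormal eigenvectors, and put $D_{pq}=\psi_p^TD\psi_q$. Every eigenstate is an equilibrium. In this section we assume that the differences $\lambda_p-\lambda_q$, $p\ne q$, are distinct and that $D_{pq}\neq0$ for $p\ne q$. Both conditions are generic.

From (\ref{field}) and (\ref{bloch}), the energy $W=\tr\rho L(e)$ satisfies
\[
W_t=(E(0,t)-e)P_t=-\frac\gamma2P_t^2 .
\]
By LaSalle's principle, the limit set of a pure state consists of orbits with $P_t\equiv0$. These are free orbits $\sum c_pe^{-i\lambda_pt}\psi_p$. Since the frequencies in $P_t$ are distinct, $\bar c_pc_q=0$ for $p\ne q$. The limit set is connected, so every pure state converges to one eigenstate.

Now linearize at $\psi_k$. The form $\sum_{q\ne k}(\lambda_q-\lambda_k)|c_q|^2$ has derivative $-\frac\gamma2(\delta P_t)^2$. A periodic or constant solution therefore has $\delta P_t\equiv0$, and vanishes by the same frequency argument. So the equilibrium is hyperbolic. For $k=0$ the form is positive and we have a sink. For $k\ge1$ a solution on which the form is negative cannot decay, so the stable manifold has positive codimension.

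Hence almost every pure state converges exponentially to the ground state of $L(e)$. This is the state that we probe.

\section{Spectroscopic analysis of the film}

\subsection{The reflectance}

We add a weak wave proportional to $\exp(zt)$, $z=-i\omega$. We also give each coherence $\rho_{p0}$ a phenomenological dephasing rate $\Gamma_p\ge0$, which may depend on the bias in any way. With $\Omega_p=\lambda_p-\lambda_0$, the linearized equations are
\[
(z+\Gamma_p+i\Omega_p)\rho_{p0}=iD_{0p}\,\delta E,\qquad
(z+\Gamma_p-i\Omega_p)\rho_{0p}=-iD_{0p}\,\delta E .
\]
Inserting $\delta P=\sum_pD_{0p}(\rho_{p0}+\rho_{0p})$ in (\ref{field}) gives the reflection coefficient
\begin{equation}\label{R}
R=-\frac{Y}{1+Y},\qquad
Y(z)=\sum_{p=1}^n\frac{f_p\,z}{(z+\Gamma_p)^2+\Omega_p^2},\qquad
f_p=\gamma\,\Omega_pD_{0p}^2 .
\end{equation}

The phase of $R$ need not be measured, by the classical minimum phase argument. Suppose that $Y\not\equiv0$. For $\operatorname{Re}z>0$ the reciprocal of each nonzero term of $Y$ has positive real part. Thus $\operatorname{Re}Y>0$, and $R$ has no zero or pole there. Let $\tilde R$ be another coefficient of this form, with $|\tilde R|=|R|$ on a frequency interval. The rational function $Q=\tilde R/R$ satisfies $Q(z)Q(-z)=1$ and has modulus one on the imaginary axis. It therefore has no zeros or poles at all. It is positive for $z>0$, so $Q=1$.

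The poles of $Y$ are $-\Gamma_p\pm i\Omega_p$, and the residues give the $f_p$. So when the $\Omega_p$ are distinct and the $f_p$ positive, \emph{the curve $|R(\omega)|^2$ is equivalent to the list of triples $(\Omega_p,f_p,\Gamma_p)$}. Any film with at most $N$ levels and the same curve then has exactly $N$ levels, all simple. The rates are read off directly. It remains to find $\theta$ from the \emph{line data} $(\Omega_p,f_p)$.

\subsection{The number of bias values}

For $N=2$ let $\omega_0>0$ be the unbiased frequency, $d_{12}\ne0$ the transition dipole and $\Delta=d_{11}-d_{22}$ the difference of the permanent dipoles. Then
\[
\Omega^2=\omega_0^2+2\omega_0\Delta\,e+(\Delta^2+4d_{12}^2)e^2,\qquad
f\,\Omega=\gamma\,\omega_0^2d_{12}^2 .
\]
The values $\omega_0=2d_{12}=1$, $\Delta=\mu$, $\gamma=2\alpha$, $\Gamma=0$ give the reflectance of \cite{CKM}. Three biases determine the quadratic $\Omega^2$, and so in turn $\omega_0$, $\Delta$, $d_{12}^2$ and $\gamma$. Two biases give only three independent numbers for these four unknowns.

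For more levels, define
\begin{equation}\label{mN}
m_N=\left\lceil\frac{4N+1-\sqrt{12N^2-4N-15}}{2}\right\rceil=(2-\sqrt3)N+O(1).
\end{equation}

\begin{theorem}
Let $N\ge3$ and let $e_1,\dots,e_m$ be any distinct real biases. Films are compared up to equivalence, among all films with at most $N$ levels and arbitrary dephasing rates.
\begin{enumerate}
\item[(a)] If $m<m_N$, a generic film shares its $m$ reflectance curves with a continuum of films.
\item[(b)] If $m\ge m_N$, a generic film shares them with only finitely many films. Locally it is an analytic function of its line data.
\item[(c)] If $m=m_N$, then for all but finitely many choices of a further bias $e_{m+1}$, the $m+1$ curves determine a generic film uniquely.
\end{enumerate}
\end{theorem}

Some values of the threshold are
\begin{center}
\begin{tabular}{c|ccccc}
$N$&3&4--7&8--11&12--15&100\\ \hline
$m_N$&2&3&4&5&28
\end{tabular}
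\end{center}
For example, four curves determine all 34 parameters of a generic seven-level film.

\section{Recovery of the parameters}

\subsection{Counting the independent data}

Choose the basis in which $L(e_1)$ is diagonal with increasing entries. Only finitely many sign changes remain free. The films for which all $L(e_j)$ have simple spectrum then form an open set $U\subset\mathbb R^M$. It is connected, because degenerate real symmetric matrices have codimension two. The line data define an analytic semialgebraic map
\[
\Phi:U\to\mathbb R^{2mn},
\]
and generically all $f_p(e_j)$ are positive.

Since $\tr L=0$, the $\Omega_p$ are equivalent to the characteristic polynomial of $L(e)$. Its coefficient of $\lambda^{N-k}$ has degree at most $k$ in $e$, and so supplies at most $\min(m,k+1)$ independent values. For $2\le m\le N$ this gives
\[
\operatorname{rank}d\Phi\le mn+\sum_{k=2}^N\min(m,k+1)=2mn-\tfrac12(m-2)(m-3).
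\]
The right side is at least $M$ exactly when
\begin{equation}\label{count}
m^2-(4n+5)m+n^2+5n+8\le0 .
\end{equation}
This holds for $m=N$, and its least integer solution is $m_N$. For $m=1$ the rank is at most $2n<M$. So the rank is less than $M$ whenever $m<m_N$. The constant rank theorem, applied where the rank is maximal, proves (a).

We shall use the following fact \cite[section 9.3]{BCR}. For a semialgebraic map on a set of dimension $M$, the values whose fibres have dimension at least $k$ form a set of dimension at most $M-k$.

Suppose that $d\Phi$ has rank $M$ at one point. By analyticity $\Phi$ is generically an immersion. The values with infinite fibre form a set of dimension less than $M$, whose preimage can contain no open set. Thus (b) follows once we find \emph{one film with injective differential for $m=m_N$}.

To do this it is convenient to drop the two trace conditions and put
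\[
K_{pq}=\psi_p^T[D,H]\psi_q=(\lambda_q-\lambda_p)D_{pq},\qquad f_p=\gamma K_{0p}^2/\Omega_p .
\]
Where all $f_p(e_j)>0$, the extended data
\[
\Psi=\bigl(\lambda_p(e_j),\ \sqrt\gamma\,K_{0p}(e_j)\bigr)
\]
are locally analytic functions of $\Phi$, $\tr H$ and $\tr D$. It suffices to find such a film where $d\Psi$ has rank $M+2$. In the next three subsections $N\ge4$, so that $m=m_N\ge3$. We write
\[
r=m-1,\qquad d=m-2 .
\]

\subsection{Weakly coupled levels}

Take $D=-\diag(b_p)$ and $H=\diag(a_p)+V$, where $V$ has zero diagonal. Put $\ell_p(e)=a_p+b_pe$. At a bias where the $\ell_p$ are distinct, perturbation theory gives
\begin{align*}
\lambda_p&=\ell_p+\sum_{q\ne p}\frac{V_{pq}^2}{\ell_p-\ell_q}
+\sum_{q,s\ne p}\frac{V_{pq}V_{qs}V_{sp}}{(\ell_p-\ell_q)(\ell_p-\ell_s)}+O(V^4),\\
K_{0p}&=(b_p-b_0)V_{0p}+\sum_{q\ne0,p}V_{0q}V_{qp}
\left[\frac{b_p-b_q}{\ell_0-\ell_q}+\frac{b_q-b_0}{\ell_p-\ell_q}\right]+O(V^3).
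\end{align*}
The levels are labelled here by the lines $\ell_p$. The remainders are analytic in all parameters and may be differentiated.

Let $p,q$ now run over the excited levels $1,\dots,n$. We work at the point
\[
\gamma=1,\quad \ell_0\equiv0,\quad \ell_p(e_j)>0,\quad V_{0p}=\eta v_p,\quad V_{pq}=\eta c_{pq}v_pv_q,
\]
with $v_p\ne0$ and $\eta$ small. We write a general variation as
\begin{gather*}
\delta\gamma=g,\qquad \delta V_{0p}=\eta\Bigl(\frac{u_p}{v_p}-\frac{gv_p}2\Bigr),\qquad
\delta V_{pq}=\frac{X_{pq}}{v_pv_q},\\
\delta\ell_p=2\eta h_p,\qquad \delta\ell_0=2\eta^2h_0 ,
\end{gather*}
where $X_{pq}=X_{qp}$ and the $h$'s are affine functions of $e$. These are $M+2$ unknowns.

Divide the variations of $\sqrt\gamma K_{0p}$, $\lambda_p$ and $\lambda_0$ by $\eta/v_p$, $2\eta$ and $2\eta^2$ respectively. As $\eta\to0$, the equation $d\Psi=0$ becomes the following system, imposed at $e_1,\dots,e_m$:
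\begin{align}
b_pu_p+\sum_{q\ne p}\phi_{pq}X_{pq}&=0,\tag{$A_p$}\\
h_p+\sum_{q\ne p}\frac{c_{pq}X_{pq}}{\ell_p-\ell_q}&=0,\tag{$B_p$}\\
h_0-\sum_p\frac{u_p}{\ell_p}+\sum_{p<q}\frac{X_{pq}}{\ell_p\ell_q}+\frac g2\sum_p\frac{v_p^2}{\ell_p}&=0,\tag{$C$}
\end{align}
where
\begin{equation}\label{phi}
\phi_{pq}=\frac{b_q-b_p}{\ell_q}+\frac{b_q}{\ell_p-\ell_q}
=-\frac{b_p}{\ell_q}+\frac{b_q\ell_p}{\ell_q(\ell_p-\ell_q)} .
\end{equation}
If this system has only the zero solution, $d\Psi$ is injective for small $\eta\ne0$. Its minors are rational functions of $a_p,b_p,c_{pq}$ and $v_p^2$. To show that one of them is not identically zero, we may give these quantities any real values, ignoring the sign conditions.

We first remove $g$. We use the following observation.

\medskip\noindent
$(*)$ \emph{The functions $1$, $e$ and at most $d$ simple fractions with distinct poles, none at a bias, are linearly independent on $e_1,\dots,e_m$.}

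\medskip\noindent
Indeed, the numerator of a linear combination has degree at most $m-1$.

Since $n\ge d$, for generic lines we can choose the numbers $v_p^2$ so that $\sum v_p^2/\ell_p$ agrees with an affine function at $e_1,\dots,e_r$ but not at $e_m$. Absorbing this affine function in $h_0$, we find that $g$ occurs only in $(C)$ at $e_m$, with a nonzero coefficient. We may therefore delete $g$ and that equation. We call $(C')$ the remaining $r$ equations $(C)$.

Next we separate the unknowns $X_{pq}$. We shall divide the pairs of excited levels into two sets $\mathcal A$ and $\mathcal B$ such that, for generic lines:
\begin{itemize}
\item[(I)] if $X$ is supported on $\mathcal A$, the equations $(A_p)$ and $(C')$ force $X$, $u$ and $h_0$ to vanish;
\item[(II)] if $X$ is supported on $\mathcal B$, the equations $(B_p)$ with $c_{pq}=1$ force $X$ and the $h_p$ to vanish.
\end{itemize}
This is enough. Take $c_{pq}=1$ on $\mathcal B$ and $c_{pq}=0$ on $\mathcal A$, and apply first (II) and then (I).

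\subsection{A core of $2m$ levels}\label{core}

Consider $2m$ excited levels, named
\[
1,\dots,r,\qquad 1',\dots,r',\qquad \sigma,\ \tau .
\]
We prove that \emph{(I) holds for the set of all their pairs except $\tau\sigma$, $\tau1$ and $\tau2$}. It suffices to exhibit one choice of lines. Below, $i,k\in\{1,\dots,r\}$ and $\nu\in\{\sigma,\tau\}$.

Put $\bar\ell_i=b_i(e-e_i)$, with generic positive $b_i$, and take $\ell_\sigma,\ell_\tau$ generic. With $y\ne0$ small and fixed, set
\[
\ell_i=\bar\ell_i+\eps,\qquad \ell_{i'}=\bar\ell_i/\eps+y .
\]
Substitute $X_{ik}=\eps\xi_{ik}$ and $X_{ik'}=\eps\xi_{ik'}$, the latter also for $k=i$, and let $\eps\to0$. If the limit system has only the zero solution, so does the system for small $\eps$.

At $e_j$ the only small line is $\ell_j=\eps$. The only bounded primed line is $\ell_{j'}=y$. The other primed lines, and the differences of primed lines, have exact order $1/\eps$. At $e_m$ no line is small and all primed lines are large.

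By (\ref{phi}), the limits of $(A_i)$ and of $(\eps/b_i)(A_{i'})$ at $e_j$ are
\begin{align}
b_iu_i+\sum_\nu\phi_{i\nu}X_{i\nu}
+\Bigl\{(b_j-b_i)\xi_{ij}+\frac{b_j\bar\ell_i}{y(\bar\ell_i-y)}\,\xi_{ij'}\Bigr\}&=0,\label{l1}\\
u_{i'}-\sum_\nu\frac{X_{i'\nu}}{\ell_\nu}
+\Bigl\{-\xi_{ji'}+\frac{b_j-b_i}{b_iy}\,X_{i'j'}\Bigr\}&=0.\label{l2}
\end{align}
Here $\phi_{i\nu}$ is computed with $\bar\ell_i$. The braces are absent for $j=m$. For $j=i$ the first brace is zero and the second is $-\xi_{ii'}$.

The limits of $\eps(A_\nu)$ at $e_j$, $j\le r$, and of $(A_\nu)$ at $e_m$ give
\begin{equation}\label{l3}
X_{j'\nu}=y\Bigl(1-\frac{y}{\ell_\nu(e_j)}\Bigr)\frac{b_\nu-b_j}{b_j}X_{j\nu},
\qquad b_\nu u_\nu=-\sum_k\phi_{\nu k}(e_m)X_{k\nu}.
\end{equation}

To $(C')$ at $e_j$ we add $(A_j)/(b_j\ell_j)$, which cancels the terms in $1/\ell_j$. The exact result is
\[
h_0-\sum_{p\ne j}\frac{u_p}{\ell_p}+\sum_{\substack{p<q\\p,q\ne j}}\frac{X_{pq}}{\ell_p\ell_q}
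+\sum_{q\ne j}\frac{b_qX_{jq}}{b_j\ell_q(\ell_j-\ell_q)}=0 .
\]
Its limit is
\[
h_0(e_j)+\Lambda_j-\frac1y\Bigl(u_{j'}-\sum_\nu\frac{X_{j'\nu}}{\ell_\nu(e_j)}\Bigr)-\frac{\xi_{jj'}}{y^2}=0,
\]
where $\Lambda_j$ is a linear form in $u_k,u_\nu,X_{k\nu}$ whose coefficients do not depend on $y$. By (\ref{l2}) the bracket equals $\xi_{jj'}$, so
\begin{equation}\label{l4}
h_0(e_j)+\Lambda_j=\frac{1+y}{y^2}\,\xi_{jj'} .
\end{equation}

We solve the limit system in two steps, starting with the $X_{j\nu}$. Equation (\ref{l1}) at $e_m$ and (\ref{l3}) express $u_k$ and $u_\nu$, hence $\Lambda_j$, through the $X_{k\nu}$ independently of $y$. Equation (\ref{l2}) for $i=j$, taken at $e_j$ and at $e_m$, gives
\[
\xi_{jj'}=\sum_\nu\Bigl(\frac1{\ell_\nu(e_m)}-\frac1{\ell_\nu(e_j)}\Bigr)X_{j'\nu}.
\]
Insert this and (\ref{l3}) in (\ref{l4}), and multiply by $y$. Also take the difference of (\ref{l1}) for $i=j$ at $e_m$ and at $e_j$. With $\tilde h=yh_0$ we obtain, for $j=1,\dots,r$,
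\begin{equation}\label{FG}
\sum_\nu F_j(\ell_\nu)X_{j\nu}=0,\qquad
\sum_\nu G_j(\ell_\nu)X_{j\nu}=\tilde h(e_j)+O(y).
\end{equation}
Here $O(y)$ is a linear form in the $X_{k\nu}$ with coefficients of order $y$, and
\[
F_j(\ell_\nu)=\phi_{j\nu}(e_m)-\phi_{j\nu}(e_j),\qquad
G_j(\ell_\nu)=\frac{b_\nu-b_j}{b_j}\Bigl(\frac1{\ell_\nu(e_m)}-\frac1{\ell_\nu(e_j)}\Bigr).
\]
As a function of the line $\ell_\nu$, $F_j$ has a pole along $\ell_\nu(e_m)=\bar\ell_j(e_m)$. The nonzero function $G_j$ has no such pole, so the two are linearly independent. For generic $\ell_\sigma,\ell_\tau$ we therefore have
\[
F_j(\ell_\sigma)\ne0,\qquad F_j(\ell_\sigma)G_j(\ell_\tau)\ne F_j(\ell_\tau)G_j(\ell_\sigma).
\]

Consider (\ref{FG}) at $y=0$. For $j=1,2$ the unknown $X_{j\tau}$ is absent, so $X_{j\sigma}=0$ and $\tilde h(e_j)=0$. Being affine, $\tilde h$ vanishes. Then $X_{j\sigma}=X_{j\tau}=0$ for $j\ge3$. The matrix of (\ref{FG}) stays injective for small $y\neq0$. Hence $h_0$ and all $X_{j\nu}$, $X_{j'\nu}$, $\xi_{jj'}$ and $u_p$ vanish.

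In the second step only the braces remain. For $i\ne j$, equation (\ref{l2}) with $i$ and $j$ exchanged gives $\xi_{ij'}=(b_i-b_j)X_{i'j'}/(b_jy)$. Then (\ref{l1}) becomes
\[
X_{i'j'}=y^2\Bigl(1-\frac y{\bar\ell_i(e_j)}\Bigr)\xi_{ij}.
\]
The same relation holds with $\bar\ell_j(e_i)$ in place of $\bar\ell_i(e_j)$, and these two numbers have opposite signs. So $\xi_{ij}=X_{i'j'}=\xi_{ij'}=0$, which proves the claim.

\subsection{The remaining levels}

We add the other levels one at a time, in the manner of vertex addition in rigidity theory \cite{Whi}. There are two rules.

First, \emph{(I) is preserved when a new level $p$ is joined in $\mathcal A$ to at most $r$ earlier levels $q$}. To see this, let the lines $\ell_q$ tend to lines vanishing at different biases among $e_1,\dots,e_r$. By (\ref{phi}), each $\phi_{pq}$ blows up at its own bias only. So the $\phi_{pq}$ and the constant function are generically independent on $e_1,\dots,e_m$. Equation $(A_p)$ forces $u_p=X_{pq}=0$, and the earlier system remains.

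Second, \emph{(II) holds if, in some order, each level is joined in $\mathcal B$ to at most $d$ earlier levels}. Apply $(*)$ to $(B_p)$ for the last level, and proceed backwards.

Suppose $n\ge2m$, and call the levels outside the core $w_1,\dots,w_\kappa$, where $\kappa=n-2m$. Put $\tau\sigma,\tau1,\tau2$ in $\mathcal B$ and the other core pairs in $\mathcal A$. For the first rule we add $w_1,\dots,w_\kappa$ to the core in this order. For the second we use the order $w_1,\dots,w_\kappa,\tau$, followed by the rest of the core.

If $\kappa<d$, all remaining pairs can go in $\mathcal B$. Otherwise write $\kappa=d+k$ with $k\ge0$. Substituting $n=3m-2+k$ shows that (\ref{count}) is the same as
\begin{equation}\label{room}
2mk+3\le r\kappa-\tfrac12k(k-1).
\end{equation}
In particular $k<d$. Of the $i-1$ pairs joining $w_i$ to earlier $w$'s, put $\min(d,i-1)$ in $\mathcal B$ and the rest in $\mathcal A$. The first rule allows $w_i$ a further
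\[
s_i=r-\max(0,i-1-d)
\]
pairs in $\mathcal A$. We have $0\le s_i\le r$, and $\sum s_i$ is the right side of (\ref{room}).

List the core levels starting with $\sigma,1,2$, and repeat the list periodically up to length $2mk+3$. By (\ref{room}) we can cut this sequence into $\kappa$ consecutive pieces, possibly empty, of lengths at most $s_i$. Since $s_i<2m$, no piece repeats a level. Join $w_i$ in $\mathcal A$ to the levels of the $i$th piece, and in $\mathcal B$ to the other core levels.

Each of $\sigma,1,2$ is now joined in $\mathcal B$ to $\tau$ and to $d-1$ of the $w_i$. Every other core level is joined in $\mathcal B$ to $d$ of the $w_i$. Both rules apply, so (I) and (II) hold.

If $n<2m$, restrict the partition for $2m$ levels to any $n$ of them. A solution for $n$ levels, extended by zero, is a solution for $2m$ levels, so (I) and (II) are inherited. This proves (b) for $N\ge4$.

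\subsection{Three levels and two biases}

For $N=3$ we have $m_N=2$, and we may suppose $e_1<e_2$. Differentiating the eigenvectors in $e$ gives the Pechukas-Yukawa equations \cite{Pec,Yuk}
\[
K_{pq}'=\sum_{s\ne p,q}K_{ps}K_{sq}\bigl[(\lambda_p-\lambda_s)^{-2}-(\lambda_q-\lambda_s)^{-2}\bigr].
\]
As parameters we use $\gamma$, the tangent lines $\ell_p$ of the $\lambda_p$ at $e_1$, and $v_1,v_2,w$ defined by
\[
K_{01}(e_1)=\eta v_1,\qquad K_{02}(e_1)=\eta v_2,\qquad K_{12}(e_1)=\eta^2w .
\]
We work near a point where $v_1v_2\ne0$, $\ell_0\equiv0$, $\ell_1\equiv1$, and $\ell_2$ rises from 3 to 4 on $[e_1,e_2]$. Then $\lambda_p=\ell_p+O(\eta^2)$, and integration gives
\begin{align*}
K_{12}(e)&=\eta^2\bigl(w+v_1v_2J(e)\bigr)+O(\eta^3),\\
K_{0p}(e_2)-K_{0p}(e_1)&=\eta^3v_{3-p}\int_{e_1}^{e_2}(w+v_1v_2J)\,g_p\,de+O(\eta^4),\qquad p=1,2,
\end{align*}
where $J(e_1)=0$ and
\begin{gather*}
J'=(\ell_2-\ell_0)^{-2}-(\ell_1-\ell_0)^{-2},\\
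g_1=(\ell_2-\ell_1)^{-2}-(\ell_2-\ell_0)^{-2},\qquad
g_2=(\ell_1-\ell_0)^{-2}-(\ell_2-\ell_1)^{-2}.
\end{gather*}
Both $g_p$ are positive, while $J$ and $g_1/g_2$ are strictly decreasing. Chebyshev's integral inequality with weight $g_2$ gives $\int g_1\int Jg_2\ne\int g_2\int Jg_1$.

The rescaled data $\lambda_p(e_j)$, $\eta^{-1}\sqrt\gamma K_{0p}(e_1)$ and $\eta^{-3}\sqrt\gamma\,[K_{0p}(e_2)-K_{0p}(e_1)]$ are analytic at $\eta=0$. There they determine smoothly, in turn, the lines, the numbers $\sqrt\gamma v_p$, the pair $(w,v_1v_2)$, and $\gamma$. Their differential is thus injective at $\eta=0$, and so for small $\eta$. This completes the proof of (b).

\subsection{Uniqueness}

We first show that a generic film is determined by its line data on any interval of biases. We use two conditions.
\begin{itemize}
\item[(G1)] $D$ has simple spectrum, and the discriminant $\prod_{p<q}(\lambda_p-\lambda_q)^2$, a polynomial in $e$, has only simple complex roots.
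\item[(G2)] At $e_1$, no nonempty sum of products $D_{pq}D_{qs}D_{sp}$ over distinct triples $0\le p<q<s\le n$ vanishes.
\end{itemize}
Each asks that certain polynomials be nonzero, and for (G2) these are clearly not identically zero. For (G1), start from a diagonal pair whose lines cross two by two at distinct biases. Perturb it so that $L(e)$ is never degenerate for real $e$, which is possible by codimension two. Each double root of the discriminant splits into two nonreal conjugate roots. So both conditions are generic.

Under (G1), $\det(\lambda-L(e))$ is irreducible. Otherwise the resultant of two factors would be a nonconstant polynomial, because $D$ has simple spectrum, and its square would divide the discriminant. A loop around a simple root of the discriminant exchanges two eigenvalues. The monodromy group of the eigenvalues is thus transitive and generated by transpositions, so it is the full symmetric group.

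Let $\theta$ satisfy (G1) and (G2), and let $\tilde\theta$ have the same line data on an interval. The two characteristic polynomials agree there, and hence for all $e$. The second order perturbation formula
\[
\lambda_0''=-\frac2\gamma\sum_{p\ge1}\frac{f_p}{\Omega_p^2}
\]
gives $\tilde\gamma=\gamma$. So $\tilde D_{01}^2=D_{01}^2$ on the interval. Now
\[
D_{pq}^2=\tr(\Pi_pD\,\Pi_qD),\qquad
\Pi_p=\prod_{s\ne p}\frac{L(e)-\lambda_s}{\lambda_p-\lambda_s},
\]
is a rational function of $e,\lambda_0,\dots,\lambda_n$, and so is $\tilde D_{pq}^2$. Continue the identity $\tilde D_{01}^2=D_{01}^2$ to $e_1$ along a complex path which takes the pair $0,1$ to $p,q$. We obtain, at $e_1$,
\[
\tilde D_{pq}=\zeta_{pq}D_{pq},\qquad \zeta_{pq}=\pm1,\qquad p\ne q .
\]
Also $\tilde D_{pp}=-\lambda_p'=D_{pp}$. The characteristic polynomial determines $\tr D^3$, so
\[
0=\tr D^3-\tr\tilde D^3=6\sum_{p<q<s}(1-\zeta_{pq}\zeta_{qs}\zeta_{sp})D_{pq}D_{qs}D_{sp}.
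\]
By (G2) every triple product of signs equals one. Thus $\zeta_{pq}=\zeta_{0p}\zeta_{0q}$, which is a change of sign of the basis vectors. The two films are equivalent.

We finish with the known principle that one more generic measurement removes a finite ambiguity \cite{OPPS,GGU}. By (b), a generic $\theta$ has finitely many inequivalent competitors at the first $m_N$ biases. For each of them, the set of biases where its line data agree with those of $\theta$ is semialgebraic. It contains no interval, so it is finite.

The pairs $(\theta,e_{m+1})$ with $\theta$ generic for which uniqueness fails therefore form a semialgebraic set of dimension at most $M$. Its projection to $e_{m+1}$ can have a fibre of dimension $M$ over only finitely many values. This proves (c).

\section{Conclusion}

The reflected intensity of a biased thin film determines the energies, the whole dipole matrix up to a multiple of the identity, and the coupling constant of a generic $N$-level medium. It also gives the dephasing rates at the biases used. The threshold (\ref{mN}) for a finite ambiguity is exact for every $N\ge3$ and every choice of distinct biases. Its slope $2-\sqrt3$ exceeds the value $1/4$ suggested by comparing the numbers of data and unknowns, because resonance positions at different biases are not independent.

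The least number of biases giving generic uniqueness is $m_N$ or $m_N+1$, and we have not decided which. Some genericity is unavoidable, since an excited level decoupled from all the others is invisible. The inversion is locally analytic in the line data, but we have not estimated its conditioning. Local field corrections and complex Hermitian Hamiltonians are not covered.

\end{document}
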